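\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem*{thmA}{Theorem \ref{ThmA}}
\newtheorem*{thmB}{Theorem \ref{ThmB}}
\newtheorem*{thmC}{Theorem \ref{ThmC}}
\newtheorem*{thmD}{Theorem \ref{ThmD}}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Gh}{\mathrm{Gh}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\nm}{\operatorname{nm}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\ul}{\underline}
\newcommand{\la}{\langle a\rangle}
\newcommand{\Tam}{\mathit{Tam}}
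\newcommand{\SMack}{\mathit{SMack}}
\newcommand{\Loc}{\mathit{Loc}}
\newcommand{\Diag}{\mathit{Diag}}

\begin{document}

\title[Tambarization of a weak Mackey functor]{Tambarization of a weak Mackey functor and the converse of the Tambarization theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nakaoka's Tambarization theorem makes the $F$-Burnside functor $\A_F$ a Tambara functor whenever $F$ is a semi-Mackey functor. In the first part of this article we show, for an arbitrary group, that the double coset formula is needed only for restrictions to normal subgroups of prime index, together with a continuity condition that is void for finite groups.

In the second part the group $G$ is finite. We classify all Tambara structures on $\A_F$ by explicit congruences, and show that the converse of Nakaoka's theorem holds for all group-valued $F$ exactly when $G$ is nilpotent. We also extend Tambarization to an equivalence between local semi-Mackey functors and diagonalizable Tambara bialgebras. The original functor is such an equivalence exactly when $G$ has prime power order.
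\end{abstract}

\maketitle

\section{Introduction and Preliminaries}

Let $F$ be an additive contravariant functor from $G$-sets to commutative monoids. The pairs $(A\to X,\ a\in F(A))$ generate Jacobson's Green functor $\A_F$ \cite{Jac}. Nakaoka \cite{N1} proved, for any group $G$ with a Tambara system, that a semi-Mackey structure $M$ on $F$ turns $\A_F$ into a Tambara functor $\T_M$. He also proved that $\T$ is left adjoint to the functor taking the multiplicative part. We determine how much of the hypothesis on $F$ is needed.

A \emph{weak} semi-Mackey functor has transitive transfers, but the double coset formula is required only for restrictions to normal subgroups of prime index. For infinite groups a continuity condition is added (Definition \ref{DefWeak}). The norms of a Tambara structure on $\A_F$ induce ring homomorphisms $\Z[F(G/J)]\to\Z[F(G/H)]$, called \emph{geometric norms}. We call the structure \emph{monomial} if they carry $F(G/J)$ into $F(G/H)$.

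\begin{thmA}
For any Tambara system on any group, the monomial Tambara structures on $\A_F$ correspond bijectively to the weak semi-Mackey structures on $F$. In particular, $\T$ extends to weak semi-Mackey functors.
\end{thmA}

For every finite group that is not nilpotent, this applies to functors $F$ with no semi-Mackey structure at all (Example \ref{ExNil}). For finite groups we can also drop monomiality, and replace $\Z[F]$ by any functor $R$ to rings. Then $\A_F$ is replaced by the plus construction $R_+$ of \S\ref{SecCong}.

\begin{thmB}
For finite $G$, the Tambara structures on $R_+$ correspond bijectively to the transitive equivariant systems of ring homomorphisms $R(G/J)\to R(G/H)$ that satisfy the congruences \eqref{EqFrob} and \eqref{EqMack}.
\end{thmB}

For group-valued $F$ this leads to a converse of the Tambarization theorem.

\begin{thmC}
Let $G$ be finite and $F$ group-valued. Assume that all values of $F$ are torsion, or that none has an element of order two, or that $G$ is nilpotent. Then $\A_F$ has a Tambara structure if and only if $F$ has a weak Mackey structure.

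Moreover, the implication ``$\A_F$ has a Tambara structure $\Rightarrow$ $F$ has a Mackey structure'' holds for all group-valued $F$ if and only if $G$ is nilpotent.
\end{thmC}

We do not know whether the assumption in the first part can be removed. The remaining cases are covered only by the less simple criterion of Theorem \ref{ThmB}. For monoid-valued $F$ the first part fails already for groups of prime order (Example \ref{ExMon}).

The monoid-ring functor is an equivalence from monoids to diagonalizable bialgebras. Its equivariant form requires \emph{local} semi-Mackey functors. These have restrictions only from $H$ to the subgroups containing some $O^p(H)$, and restrictions belonging to different primes need not be compatible (Definition \ref{DefLoc}).

\begin{thmD}
For finite $G$, Tambarization extends to a functor $\Loc(G)\to\Tam(G)$ on local semi-Mackey functors. This functor has a right adjoint, and induces an equivalence of $\Loc(G)$ with the category $\Diag(G)$ of diagonalizable Tambara bialgebras.
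\end{thmD}

It follows that Nakaoka's functor $\SMack(G)\to\Diag(G)$ is fully faithful exactly for nilpotent $G$, and is an equivalence exactly for $G$ of prime power order (Corollary \ref{CorD}).

\medskip

The closest earlier results are the following. Nakaoka \cite{N2} added coefficients to Tambarization and constructed the Hopf structure on $\T_M$, assuming the full Mackey condition. Strickland \cite[17.2]{Str} described rational Tambara functors by their geometric norms; see also Wimmer \cite{Wim}. Sulyma \cite{Sul} described ``transversal'' Tambara functors for $C_p$ by Frobenius lifts, and constructed norms through geometric fixed points. Theorem \ref{ThmB} is an integral result of this kind for plus constructions over all finite groups.

Several tools are not new. The ghost functor of \S\ref{SecGhost} is Th\'evenaz's twin functor \cite{The} with norms as in Strickland's rational description; for the Burnside functor see \cite{CCM}. The congruences of Lemma \ref{LemCong} are of the type used by Dress \cite{Dre} and Boltje \cite{Bol}. For monomial Burnside rings, units such as those of Lemma \ref{LemMono} were studied by Barker \cite{Bar} and Takegahara \cite{Tak}. We prove the versions that we need.

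\bigskip

Monoids and rings are commutative and unital. A Tambara system in the sense of \cite{N1} provides a set $\mathcal C$ of subgroups of $G$, closed under conjugation, finite intersections and finite-index overgroups. It also provides a class of finite-index inclusions $J\le H$, which we call \emph{admissible}. This class contains the equalities and is closed under conjugation, composition, and intersection with any $L\le H$. All subgroups and all stabilizers below belong to $\mathcal C$.

A Tambara functor $T$ takes coproducts to products. It has restrictions $f^*$, transfers $f_+$ along maps with finite fibers, and norms $f_\bullet$ along those which are moreover admissible on stabilizers. They satisfy the two Mackey conditions and the distributive law
\begin{equation}\label{EqExp}
f_\bullet p_+=\pi_+\rho_\bullet\lambda^*,\qquad
X\xleftarrow{p}A\xleftarrow{\lambda}X\times_Y\Pi_fA\xrightarrow{\rho}\Pi_fA\xrightarrow{\pi}Y
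\end{equation}
for $f\colon X\to Y$ \cite{Tam,N1}. We write $T(H)=T(G/H)$, and $\res,\tr,\nm$ for the maps between these rings. Conjugation by $g$ is written $x\mapsto gx$. For a finite group $W$ we put $\Tr_W=\sum_{w\in W}w$. The normalizer of $K$ in $H$ is $N_H(K)$.

A \emph{restriction functor} is a contravariant functor on orbits, extended additively to all $G$-sets. Its maps are written $r^H_K$. A \emph{covariant system} is a covariant functor on orbits and admissible maps. A \emph{covariant structure} on a restriction functor is a covariant system with the same values and conjugations. It thus consists of transitive, equivariant homomorphisms $t^H_J$ for admissible $J\le H$.

\begin{dfn}\label{DefWeak}
Let $t$ be a covariant structure on a restriction functor $F$ of monoids. For admissible $J\le H$, $a\in F(J)$ and $L\le H$, put
\begin{equation}\label{EqAngle}
\la_L=\prod_{h\in L\backslash H/J}t^L_{L\cap{}^hJ}\,r^{{}^hJ}_{L\cap{}^hJ}(ha)\ \in F(L).
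\end{equation}
Thus $\la_H=t^H_Ja$. We call $(F,t)$ a \emph{weak semi-Mackey functor} if the following hold for all $J,H,a$.
\begin{enumerate}
\item[(W1)] $\la_L=r^H_L\la_H$ whenever $L\lhd H$ has prime index.
\item[(W2)] There is $U\lhd H$ of finite index with $\la_L=r^{LU}_L\la_{LU}$ for all $L\le H$.
\end{enumerate}
We omit ``semi'' if $F$ is group-valued. Morphisms commute with $r$, $t$ and conjugations.
\end{dfn}

The usual Mackey condition is $\la_L=r^H_L\la_H$ for all $L$. It implies (W2) with $U=H$. For finite $G$, condition (W2) always holds with $U=\bigcap\mathcal C$.

Decomposing $H/J$ into $L$-orbits writes $(\la_K)_{K\le L}$ as a product of families of the same form for $L$. So (W1) for a given prime $p$ implies
\begin{equation}\label{EqStep}
\la_K=r^L_K\la_L\qquad(K\lhd L\le H,\ [L:K]=p).
\end{equation}
In particular, for a finite nilpotent group with all subgroups in $\mathcal C$, weak semi-Mackey functors are semi-Mackey functors.

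\section{Tambarization of a weak Mackey functor}

\subsection{Review on ghost functors}\label{SecGhost}

Let $D$ be a covariant system of rings, with maps $\nu^H_J$. An element $x$ of $\Gh_D(X)$ assigns to each $G$-map $\xi\colon O\to X$ from an orbit an element $x(\xi)\in D(O)$, compatibly with isomorphisms of orbits. For $f\colon X\to Y$ and $\eta\colon O\to Y$, put
\[
(f^*y)(\xi)=y(f\xi),\qquad (f_+x)(\eta)=\sum_{f\xi=\eta}x(\xi),
\]
\[
(f_\bullet x)(\eta)=\prod_{O'}D(O'\to O)\bigl(x(O'\to X)\bigr),
\]
where $O'$ runs over the orbits of $O\times_YX$.

\begin{lem}\label{LemGhost}
$\Gh_D$ is a Tambara functor.
\end{lem}

\begin{proof}
Additivity, the Mackey conditions and the functoriality of $f^*$ and $f_+$ are immediate. For $X\to Y\to Z$, the orbits of $O\times_ZX$ are those of the sets $O'\times_YX$, with $O'$ an orbit of $O\times_ZY$. This gives the functoriality of $f_\bullet$.

Since the maps $D(O'\to O)$ are additive, $(f_\bullet p_+x)(\eta)$ expands into a sum over the lifts $O\times_YX\to A$ of the projection to $X$. These correspond to the lifts $\tilde\eta\colon O\to\Pi_fA$ of $\eta$, and the summand for $\tilde\eta$ is $(\rho_\bullet\lambda^*x)(\tilde\eta)$. This proves \eqref{EqExp}.
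\end{proof}

An element of $\Gh_D(H)$ is an $H$-invariant family $(x_L)_{L\le H}$ with $x_L\in D(L)$. We call $x_L$ its \emph{marks} and $x_H$ its \emph{top mark}. Restriction forgets marks, and
\begin{equation}\label{EqMarks}
(\tr^H_Jx)_L=\sum_{hJ\in(H/J)^L}(hx)_L,\qquad
(\nm^H_Jx)_L=\prod_{h\in L\backslash H/J}\nu^L_{L\cap{}^hJ}\bigl((hx)_{L\cap{}^hJ}\bigr).
\end{equation}

For a Green functor $T$, let $\Phi^HT$ be the quotient of $T(H)$ by the ideal of sums of \emph{proper transfers}, that is, transfers from proper subgroups. For $x\in T(H)$, let $x_L\in\Phi^LT$ be the class of $\res^H_Lx$.

\begin{lem}\label{LemPhi}
For a Tambara functor $T$, the norms make $\Phi T$ a covariant system of rings, and $x\mapsto(x_L)_L$ is a morphism $T\to\Gh_{\Phi T}$. It is the unit of an adjunction $\Phi\dashv\Gh$.
\end{lem}

\begin{proof}
Apply \eqref{EqExp} to $f\colon G/J\to G/H$. For $A=G/J\amalg G/J$, only the two constant sections are fixed by $H$. For $A=G/K$ with $K<J$, no section is. Hence, modulo proper transfers, $\nm^H_J$ is additive and kills proper transfers. So it induces a ring homomorphism $\Phi^JT\to\Phi^HT$.

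The double coset formulas now give \eqref{EqMarks} for elements of $T$. Finally, a morphism $T\to\Gh_D$ is determined by its top marks, and these form a morphism $\Phi T\to D$.
\end{proof}

\subsection{Congruence Lemmas}\label{SecCong}

Let $R$ be a restriction functor of rings. The Green functor $\Gh_R$ is defined without any choice of $\nu$. For $b\in R(X)$, define $\ul b\in\Gh_R(X)$ by $\ul b(\xi)=\xi^*b$. The elements $p_+\ul b$ form a Green subfunctor $R_+\subseteq\Gh_R$. For finite $G$, it is the image of Boltje's plus construction under the mark morphism. The group $R_+(H)$ is spanned by the elements $\tr^H_K\ul b$, so the top mark identifies $\Phi^HR_+$ with $R(H)$.

For $R(H)=\Z[F(H)]$, the assignment $(A\xrightarrow{p}X,a)\mapsto p_+\ul a$ identifies $\A_F$ with $R_+$. Indeed, $\A_F(H)$ has as a basis the conjugacy classes of pairs $(K,a)$ with $[H:K]<\infty$ and $a\in F(K)$. In a nonzero combination, choose a pair $(K,a)$ that occurs with $[H:K]$ minimal. Then $a$ has nonzero coefficient in the mark at $K$.

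\begin{lem}\label{LemNorm}
\begin{enumerate}
\item Taking geometric norms is a bijection from the Tambara structures on $R_+$ to the covariant structures $\nu$ on $R$ for which $R_+$ is closed under the norms of $\Gh_R$.
\item Fix $\nu$ and an admissible $J\le H$. Suppose that $\nm^L_{J'}\ul b\in R_+(L)$ whenever $L\le H$ has finite index, $J'=L\cap{}^hJ$ with $h\in H$, and $b\in R(J')$. Then $\nm^H_JR_+(J)\subseteq R_+(H)$. For $R=\Z[F]$, it is enough to consider $b\in F(J')$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from Lemmas \ref{LemGhost} and \ref{LemPhi}.

For (2), let $f\colon G/J\to G/H$. Then $f_\bullet p_+\ul b=\pi_+\rho_\bullet\ul{\lambda^*b}$. On each orbit $G/L$ of $\Pi_fA$, the element $\rho_\bullet\ul{\lambda^*b}$ is a product of norms listed in the hypothesis.

If $R=\Z[F]$, we may choose $A$ so that $b$ is $\pm$ an element of $F$ on each orbit. It then remains to treat $\nm(-1)$. By \eqref{EqMarks} its marks do not depend on $\nu$, and they are those of $\nm(-1)$ in the Burnside Tambara functor $\Omega$. So it is an integral combination of transfers of $1$.
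\end{proof}

A \emph{$p$-section} of $H$ is a pair $(P,K)$ with $K\lhd P\le H$ and $P/K$ a nontrivial finite $p$-group. Let $\mu$ be the M\"obius function of the subgroup lattice. For $x\in\Gh_R(H)$, consider the congruence
\begin{equation}\label{EqCong}
\sum_{K\le L\le P}\mu(K,L)\,r^L_Kx_L\ \in\ \Tr_{P/K}R(K).
\end{equation}

\begin{lem}\label{LemCong}
\begin{enumerate}
\item Elements of $R_+(H)$ satisfy \eqref{EqCong} at every $p$-section, for every prime $p$.
\item Let $H$ be finite, let $x$ satisfy all these congruences, and let $K$ be maximal with $x_K\neq0$. Then $x_K\in\Tr_{N_H(K)/K}R(K)$.
\item For finite $H$, the congruences characterize $R_+(H)$ in $\Gh_R(H)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We may assume $H=P$ and $x=\tr^P_J\ul b$. The sum in \eqref{EqCong} equals
\[
\sum_{hJ\in(P/J)^K}\Bigl(\sum_{K\le L\le{}^hJ}\mu(K,L)\Bigr)r^{{}^hJ}_K(hb).
\]
This is $\Tr_{P/K}b$ if $J=K$, and $0$ otherwise.

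(2) Put $W=N_H(K)/K$. For a Sylow subgroup $P/K$ of $W$, we have $x_K=\Tr_{P/K}b$ for some $b$. As $x_K$ is $W$-invariant, $[W:P/K]\,x_K=\Tr_Wb$. These indices have greatest common divisor $1$.

(3) With $K$ as in (2), write $x_K=\Tr_Wb$. Subtracting $\tr^H_K\ul b$ kills the marks at the conjugates of $K$, and otherwise changes only marks at their subgroups. Repeating this reduces $x$ to $0$.
\end{proof}

\begin{lem}\label{LemMono}
Let $x\in\Gh_{\Z[F]}(H)$ satisfy $x_L\in F(L)$ for all $L$. Then $x\in\A_F(H)$ if and only if
\begin{enumerate}
\item[(a)] $x_K=r^L_Kx_L$ whenever $K\lhd L\le H$ and $[L:K]$ is prime, and
\item[(b)] there is $U\lhd H$ of finite index with $x_L=r^{LU}_Lx_{LU}$ for all $L\le H$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $x\in\A_F(H)$. If $[L:K]=p$, then \eqref{EqCong} says that $x_K-r^L_Kx_L$ is a trace. Both terms are $L$-fixed basis elements, and in a trace the coefficient of a fixed basis element is divisible by $p$. This gives (a). An element $\tr^H_K\ul b$ satisfies the equations in (b) for every normal $U\le K$, because $(H/K)^L=(H/K)^{LU}$. Intersecting finitely many cores gives (b).

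Conversely, assume (a) and (b). On a $p$-section $(P,K)$, condition (a) gives $r^L_Kx_L=x_K$ for $K\le L\le P$, so the sum in \eqref{EqCong} is zero. Apply Lemma \ref{LemCong}(3) to the finite group $H/U$ and the functor $L/U\mapsto\Z[F(L)]$. We obtain a sum $y$ of elements $\tr^H_K\ul b$ with $K\ge U$ such that $y_L=x_L$ for all $L\ge U$. Both $x$ and $y$ satisfy the equations in (b), so $x=y$.
\end{proof}

\subsection{Tambarization of a weak Mackey functor}

\begin{thm}\label{ThmA}
Let $F$ be a restriction functor of monoids, for any Tambara system on any group. Taking geometric norms is a bijection from the monomial Tambara structures on $\A_F$ to the weak semi-Mackey structures on $F$. The resulting assignment $M\mapsto\T_M$ is a functor extending Nakaoka's Tambarization.
\end{thm}

\begin{proof}
Let $t$ be a covariant structure on $F$, and put $\nu=\Z[t]$. By \eqref{EqAngle} and \eqref{EqMarks},
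\[
\nm^H_J\ul a=\la:=(\la_L)_{L\le H}\qquad(a\in F(J)).
\]
By Lemma \ref{LemNorm}, $\nu$ comes from a Tambara structure, necessarily unique, if and only if every $\la$ lies in $\A_F$. By Lemma \ref{LemMono} and \eqref{EqStep}, this is equivalent to (W1) and (W2).

A morphism of weak semi-Mackey functors induces a morphism of ghost functors that respects the subfunctors $\A_F$. This gives functoriality. If $M$ is semi-Mackey, Nakaoka's norm sends $\ul a$ to $\ul{t^H_Ja}$. Its geometric norms are therefore $t$, and it agrees with ours by uniqueness.
\end{proof}

\begin{ex}\label{ExNil}
Let $G$ be finite and not nilpotent. It has a maximal subgroup $J$ that is not normal. Put $F(K)=\{\pm1\}$ if $K$ is conjugate to $J$, and $F(K)=1$ otherwise. Let conjugations be identities, and let all proper restrictions and transfers be trivial.

No conjugate of $J$ is normal of prime index in a subgroup of $G$, so (W1) holds. Hence $\A_F$ is a Tambara functor. For the nontrivial $a\in F(J)$, its norm is the virtual element
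\[
\nm^G_J\ul a=1+\tr^G_J\ul a-\tr^G_J1.
\]
On the other hand, the double coset formula would force $r^G_Jt^G_J=\mathrm{id}$ on $F(J)$, while $F(G)=1$. So $F$ has no semi-Mackey structure.
\end{ex}

\subsection{Adjoint property}

Let $T$ be a Tambara functor. Morphisms of restriction functors $\varphi\colon F\to T$ into the multiplicative monoids of $T$ correspond to Green morphisms $\varphi_+\colon\A_F\to T$, by $\varphi_+(p_+\ul a)=p_+\varphi(a)$.

\begin{prop}
Let $M=(F,t)$ be a weak semi-Mackey functor. Then $\varphi_+$ is a Tambara morphism $\T_M\to T$ if and only if $\nm^H_J\varphi(a)=\varphi_+\la$ for all admissible $J\le H$ and all $a\in F(J)$.
\end{prop}

\begin{proof}
As in Lemma \ref{LemNorm}(2), compatibility with norms need only be checked on the elements $\ul a$ and on $-1$. For $\ul a$ it is the stated condition. For $-1$ it is automatic, since the unique Green morphism from $\Omega$ to a Tambara functor preserves norms \cite{N1}.
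\end{proof}

For semi-Mackey $M$ we have $\la=\ul{t^H_Ja}$, and this is the adjunction of \cite{N1}.

\section{Optimality for finite groups}

From now on $G$ is finite, $\mathcal C$ consists of all subgroups, and all inclusions are admissible. A \emph{family} is a set of subgroups closed under conjugation and under passing to subgroups.

\subsection{Classification of Tambara structures}

\begin{thm}\label{ThmB}
Let $R$ be a restriction functor of rings. The Tambara structures on $R_+$ correspond bijectively to the covariant structures $\nu$ on $R$ with the following property. For every $p$-section $(H,K)$, every maximal subgroup $J$ of $H$ and every $b\in R(J)$,
\begin{align}
r^H_J\nu^H_J(b)-\prod_{h\in H/J}hb&\ \in\ \Tr_{H/J}R(J)&&\text{if }K=J,\label{EqFrob}\\
\sum_{K\le L\le H,\ L\not\le J}\mu(K,L)\,r^L_K\nu^L_{L\cap J}r^J_{L\cap J}(b)&\ \in\ \Tr_{H/K}R(K)&&\text{if }K\neq J.\label{EqMack}
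\end{align}
\end{thm}

\begin{proof}
We first show that these conditions are the congruence \eqref{EqCong} at $(H,K)$ for $y=\nm^H_J\ul b$. If $K\not\le J$, then $KJ=H$. If $K\le J$, then $J$ is normal of index $p$ in $H$. In both cases, every $L\ge K$ with $L\not\le J$ satisfies $LJ=H$, and hence
\[
y_L=\nu^L_{L\cap J}r^J_{L\cap J}b.
\]
For $K\le L\le J$ we have $y_L=r^J_L\prod_{h\in H/J}hb$. The sum of $\mu(K,L)$ over these $L$ is $1$ if $K=J$ and $0$ otherwise. This proves the assertion. Necessity now follows from Lemmas \ref{LemNorm}(1) and \ref{LemCong}(1).

For sufficiency, we show by induction on $|H|$ that all norms into $H$ preserve $R_+$. By transitivity we may take $J$ maximal. For $P<H$, the restriction of $y=\nm^H_J\ul b$ to $P$ is a product of norms into $P$, so it lies in $R_+(P)$. Thus $y$ satisfies \eqref{EqCong} at the sections with $P<H$. It does so at those with $P=H$ by hypothesis. So $y\in R_+(H)$ by Lemma \ref{LemCong}(3). Together with the inductive hypothesis, this is what Lemma \ref{LemNorm}(2) requires.
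\end{proof}

If $|G|$ is invertible in $R$, the congruences are void, in agreement with \cite[17.2]{Str}. For $G=C_p$ and constant $R$, they say that $\nu$ is a Frobenius lift.

\begin{ex}\label{ExMon}
Let $G=C_p$. Let $F(G)$ be the free idempotent monoid on $x,y,z$. Let $F(e)$ be its quotient by $xy=yz=zx$, with trivial action, and let $r$ be the quotient map.

Then $\Z[F(G)]\to\Z[F(e)]$ is a coordinate projection $\Z^8\to\Z^5$, so it has a ring section $\nu$. Since $b\equiv b^p\pmod p$ in $\Z^5$, Theorem \ref{ThmB} gives a Tambara structure on $\A_F$. A weak transfer would satisfy $rt(a)=a^p=a$. It would therefore fix $x,y,z$, which is impossible because $xy\neq yz$ in $F(G)$.
\end{ex}

\subsection{The converse for group-valued functors}

Let $A$ be an abelian group. Write $\varepsilon$ for the augmentation of $\Z[A]$ and $u\mapsto\bar u$ for the involution $g\mapsto g^{-1}$. For a unit $u=\sum u_gg$, put
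\[
\tau(u)=\prod_g g^{\varepsilon(u)u_g}\in A,\qquad u^\circ=\varepsilon(u)\tau(u)^{-1}u.
\]
Reduction modulo $(\ker\varepsilon)^2$ shows that $\tau$ is a homomorphism. It is natural in $A$, and $\tau(\pm g)=g$.

If a nontrivial $p$-group $W$ acts on $A$, let $\Br\colon\Z[A]^W\to\mathbb F_p[A^W]$ keep the coefficients of the fixed elements, modulo $p$. This is a ring homomorphism that kills traces.

Part (1) of the next lemma is classical \cite{Hig,CSW}. The proof of (2) uses the idea behind Oliver's integral logarithm \cite{Oli}.

\begin{lem}\label{LemUnit}
Let $u$ be a unit of $\Z[A]$.
\begin{enumerate}
\item $u/\bar u=\tau(u)^2$, and $u^\circ$ is a symmetric unit supported on torsion elements. If $u$ has finite order, then $u^\circ=1$.
\item The coefficient of $u^\circ$ is odd at $1$, and even at every element of order two.
\item For a ring homomorphism $\nu\colon\Z[A]\to\Z[A']$, we have $\tau(\nu(u))=\tau(\nu(\tau(u)))$.
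\end{enumerate}
\end{lem}

\begin{proof}
(1) If $y\bar y=1$, then $\sum y_g^2=1$, so $y\in\pm A$. Taking $y=u/\bar u$ and applying $\varepsilon$ and $\tau$ gives $u/\bar u=\tau(u)^2$. Hence $u^\circ$ is symmetric.

We may assume $A=A_0\times\Z^n$ with $A_0$ finite. The ring $\Z[A_0]$ is reduced and has no nontrivial idempotents. So a unit of the Laurent polynomial ring $\Z[A]$ is a unit of $\Z[A_0]$ times an element of $\Z^n$. For a symmetric unit, that element is trivial.

If $u$ has finite order, all complex character values of $u^\circ$ are real roots of unity. Then $u^\circ\overline{u^\circ}=1$, and so $u^\circ=1$.

(2) We may assume that $A$ is finite and $u=u^\circ$. Let $V=\{g\mid g^2=1\}$, and let $\Br$ refer to the action of inversion. Write $\Br(u)=\sum_{g\in S}g$ with $S\subseteq V$. Then $|S|$ is odd and $\prod_{g\in S}g=\tau(u)=1$. We must show that $S=\{1\}$.

Let $\psi$ be the ring endomorphism $g\mapsto g^2$. Write
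\[
u^2-\psi(u)=2w,\qquad y=u^2/\psi(u)=1+2z,
\]
so that $w=z\psi(u)$. The logarithm of $y$ converges in $\Z_2[A]$, and $\frac12\log y\equiv z+z^2\pmod 2$.

Let $h$ have order two. The coefficient of $\log y$ at $h$ is $|A|^{-1}\sum_\chi\chi(h)\log\chi(y)$. The products of the $\chi(y)$ over $\chi(h)=1$ and over $\chi(h)=-1$ are rational algebraic units, hence $\pm1$. So this coefficient is zero. Since squares in $\mathbb F_2[V]$ are scalars, $\Br(z)$ is a scalar. So is $\Br(\psi(u))$, because inversion pairs off the square roots of $h$. Thus $w_h$ is even. Now
\[
w_h=\sum_{\{g,g'\}:\ g\neq g',\ gg'=h}u_gu_{g'}+\sum_{g^2=h}\binom{u_g}{2}.
\]
Inversion pairs off all terms except those with $g,g'\in V$. Therefore each $h\ne1$ in $V$ is the product of an even number of two-element subsets of $S$.

Given $\chi\colon V\to\{\pm1\}$, let $s_\pm\in\mathbb F_2[V]$ be the sum of the elements of $S$ with $\chi=\pm1$. The last statement gives $s_+s_-=0$. Since $\prod_{g\in S}g=1$, the sum $s_-$ has an even number of terms. So $s_+$ has an odd number of terms and is a unit, whence $s_-=0$. As $\chi$ was arbitrary, $S=\{1\}$.

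(3) We need $\tau(\nu(u^\circ))=1$. By (1), $\nu(g)=s(g)t(g)$ on torsion elements, for homomorphisms $s$ to $\{\pm1\}$ and $t$ to $A'$. Up to inversion, $\tau(\nu(u^\circ))$ is $\prod_g t(g)^{s(g)u^\circ_g}$. The factors at $g$ and $g^{-1}$ cancel when $g^2\neq1$. The others are trivial by (2).
\end{proof}

\begin{thm}\label{ThmC}
Let $F$ be a restriction functor of abelian groups. Assume one of the following:
\begin{enumerate}
\item[(a)] every $F(H)$ is torsion;
\item[(b)] no $F(H)$ has an element of order two;
\item[(c)] $G$ is nilpotent.
\end{enumerate}
Then $\A_F$ has a Tambara structure if and only if $F$ has a weak Mackey structure.

Moreover, $G$ is nilpotent if and only if every group-valued $F$ for which $\A_F$ has a Tambara structure has a Mackey structure.
\end{thm}

\begin{proof}
The last assertion follows from case (c), \eqref{EqStep} and Example \ref{ExNil}. Sufficiency is Theorem \ref{ThmA}. So let $\nu$ be the geometric norms of a Tambara structure on $\A_F$, and put $t^H_J(a)=\tau(\nu^H_Ja)$. By Lemma \ref{LemUnit}(3), $t$ is a covariant structure on $F$.

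\begin{claim}\label{ClaimDefect}
Let $a\in F(J)$ with $J\le H$, and let $L\lhd H$ have prime index $p$. Then $d=\la_L/r^H_L\la_H$ satisfies $d^2=1$. If $a$ has finite order or $p=2$, then $d=1$.
\end{claim}

To prove this, consider the unit $x=\nm^H_J\ul a$ of $\A_F(H)$. Put $u=x_L$ and $v=r^H_Lx_H$. By \eqref{EqMarks}, $\tau(u)=\la_L$ and $\tau(v)=r^H_L\la_H$, and both are fixed by $H/L$. By \eqref{EqCong}, $\Br(u)=\Br(v)$.

Since $\Br$ commutes with the involution, Lemma \ref{LemUnit}(1) gives $\tau(u)^2=\tau(v)^2$. If $a$ has finite order, then $u=\pm\tau(u)$ and $v=\pm\tau(v)$, so $d=1$. Now let $p=2$. By Lemma \ref{LemUnit}(2), the coefficient of $u$ at $\tau(u)$ is odd, hence so is that of $v$. This means that $v^\circ$ has odd coefficient at $d$. So $d=1$, again by Lemma \ref{LemUnit}(2). This proves the claim, and with it cases (a) and (b).

\smallskip
In case (c) we have to modify $t$. Write $F$ additively, and write $G=S\times O$ with $S$ a $2$-group and $|O|$ odd. Let $E\subseteq F$ be the $2$-primary torsion, and put $Q=F/E$. By Claim \ref{ClaimDefect} and \eqref{EqStep}, both $E$ and $Q$ are Mackey functors under $t$. For the same reason $F(-\times B)$ is a Mackey functor on $S$ for each $B\le O$, and for $C\le B$ the map $t\colon F(-\times C)\to F(-\times B)$ is a morphism of such functors.

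For $X=E,F,Q$, put $X'=X\otimes\Z_{(2)}$; thus $E'=E$. For $A\le S$ and $B,C\le O$, define
\[
X_C(A)=X'(A\times C)\Big/\sum_{K<C}tX'(A\times K),\qquad
\Psi X(A\times B)=\Bigl(\prod_{C\le B}X_C(A)\Bigr)^B.
\]
Each $X_C$ is a Mackey functor on $S$. Hence $\Psi X$ is a Mackey functor on $G$, with the restrictions and transfers of \S\ref{SecGhost} in the $O$-direction. The restrictions of $X$ define a morphism of restriction functors $\theta_X\colon X'\to\Psi X$.

When the group order is invertible, the mark morphism of a Mackey functor is an isomorphism of Mackey functors \cite{The}. Applied to $O$, this shows that $\theta_E$ and $\theta_Q$ are isomorphisms of Mackey functors.

We next show that $0\to E_C\to F_C\to Q_C\to0$ is exact. Only injectivity on the left needs proof. Fix $A$ and omit it from the notation. Suppose that $x\in E(C)$ is, modulo proper transfers from $E$, a sum of transfers from groups $F'(K)$, with $K$ in a family $\F$ of proper subgroups of $C$. Choose $K$ maximal in $\F$, and collect the terms from its conjugates into $t^C_Ky$. Put $W=N_C(K)/K$.

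Since $x$ maps to $0$ in $Q'$, taking the mark at $K$ shows that $\Tr_W$ kills the class of $y$ in $Q_K$. As $|W|$ is invertible, $y$ is a sum of elements $wz-z$ with $w\in W$, of proper transfers, and of an element of $E(K)$. So the conjugates of $K$ can be removed from $\F$. By induction, $x$ vanishes in $E_C$.

Taking invariants under groups of odd order is exact here, so the five lemma shows that $\theta_F$ is an isomorphism. Transport the transfers of $\Psi F$ to transfers $t'$ on $F'$. They induce $t$ on $Q'$, so $t'-t$ takes values in $E$. With $j\colon F\to F'$ the localization map, put
\[
t^\sharp=t+(t'-t)j\colon F(J)\to F(H).
\]
The injection $F\to F'\times Q$ carries $t^\sharp$ to $(t',t)$. Therefore $t^\sharp$ is a Mackey structure on $F$.
\end{proof}

\subsection{Relation with diagonalizable bialgebras}

Let $O^p(H)$ be the smallest normal subgroup of $H$ of $p$-power index. Call $K\le H$ a \emph{$p$-inclusion} if $O^p(H)\le K$; in this case $O^p(K)=O^p(H)$. For fixed $p$, these inclusions are closed under composition, conjugation, and intersection with a subgroup of $H$.

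\begin{dfn}\label{DefLoc}
A \emph{local semi-Mackey functor} is a covariant system $(M,t)$ of monoids with equivariant homomorphisms $r^H_K$ for all $p$-inclusions and all primes $p$. We require $r^H_H=\mathrm{id}$, transitivity of $r$ for each fixed $p$, and $\la_L=r^H_Lt^H_Ja$ for every $p$-inclusion $L\le H$, every $J\le H$ and every $a\in M(J)$. These objects form a category $\Loc(G)$.
\end{dfn}

By \eqref{EqStep}, each weak semi-Mackey functor determines a local one. For $M\in\Loc(G)$ and a $p$-section $(P,K)$, the assignment $L/K\mapsto M(L)$ is a semi-Mackey functor $M^{P/K}$ on $P/K$. In particular \eqref{EqCong} makes sense. Let $\T_M(H)\subseteq\Gh_{\Z[M]}(H)$ consist of the elements that satisfy it at all sections. By Lemma \ref{LemCong}(3), this agrees with the earlier $\T_M$ for weak semi-Mackey $M$.

\begin{prop}\label{PropLoc}
$\T_M$ is a Tambara subfunctor of $\Gh_{\Z[M]}$, and the top marks give $\Phi\T_M\cong\Z[M]$.
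\end{prop}

\begin{proof}
By Lemma \ref{LemCong}(3), $x$ lies in $\T_M(H)$ if and only if, for every section, its truncation $(x_L)_{K\le L\le P}$ lies in $\T_{M^{P/K}}(P/K)$. So the $\T_M(H)$ are subrings, closed under restriction and conjugation.

For transfers and norms we use induction on $|H|$. Let $J<H$ be maximal, $x\in\T_M(J)$, and $y=\tr^H_Jx$ or $y=\nm^H_Jx$. The double coset formulas and induction give the congruences at sections with $P<H$. Consider a section $(H,K)$.

If $K\le J$, the truncation of $y$ is a transfer or norm in $\T_{M^{H/K}}$, so the congruence holds. Suppose $K\not\le J$, so that $KJ=H$. The truncation of the transfer is zero. For the norm and $K\le L\le H$, we have
\[
r^L_Ky_L=r^L_Kt^L_{L\cap J}x_{L\cap J}=t^K_{K\cap J}r^{L\cap J}_{K\cap J}x_{L\cap J}.
\]
Since $J/(K\cap J)\cong H/K$, applying $t^K_{K\cap J}$ to the congruence for $x$ at $(J,K\cap J)$ gives the one required.

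Next we show that the top mark is surjective. Let $a\in M(H)$, and let $n_p$ be the prime-to-$p$ part of $|H|$. Put $x_L=n_p\,r^H_La$ if $L\ge O^p(H)$, and $x_L=0$ otherwise. At a $p$-section the sum in \eqref{EqCong} is zero. At a $q$-section with $q\neq p$ it is $n_p$ times an invariant element, and hence a trace. So $n_pa$ is a top mark for every $p$, and the $n_p$ have greatest common divisor $1$.

Finally, Lemma \ref{LemCong}(2) remains valid, since its proof uses only the congruences. Repeat the descent in Lemma \ref{LemCong}(3), with any element of top mark $b$ in place of $\ul b$. It shows that an element with zero top mark is a sum of proper transfers.
\end{proof}

Say that a Tambara functor $T$ has \emph{permutation type} if each $\Phi^KT$ has a $\Z$-basis permuted by $N_G(K)$.

\begin{lem}\label{LemPerm}
Let $T$ have permutation type, and let $x\in T(H)$.
\begin{enumerate}
\item If all marks of $x$ vanish, then $x=0$.
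\item If $x_L=0$ whenever $K<L\le H$, then $x_K\in\Tr_{N_H(K)/K}\Phi^KT$.
\item A morphism between functors of permutation type is an isomorphism if it induces an isomorphism on $\Phi$.
\end{enumerate}
\end{lem}

\begin{proof}
We show that if the marks of $x$ vanish outside a family $\F$ of subgroups of $H$, then $x$ is a sum of transfers from members of $\F$. Suppose $x$ is such a sum for a larger family $\F'$. Choose a maximal member $K$ of $\F'$ that is not in $\F$, and collect the terms from its conjugates into $\tr^H_Ky$. Then $0=x_K=\Tr_W(y_K)$, where $W=N_H(K)/K$. On a permutation lattice, the kernel of $\Tr_W$ is spanned by the elements $wz-z$. So $\tr^H_Ky$ is a sum of transfers from proper subgroups of $K$, and $\F'$ can be made smaller.

For (1), take $\F=\emptyset$. For (2), take the subgroups that properly contain no $H$-conjugate of $K$, and use \eqref{EqMarks}. In (3), injectivity follows from (1), and surjectivity follows by induction on $|H|$.
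\end{proof}

Write $\otimes$ for the coproduct in $\Tam(G)$; the initial object is $\Omega$. A \emph{Tambara bialgebra} is a Tambara functor with a coassociative, cocommutative comultiplication $\Delta\colon T\to T\otimes T$ and a counit $\epsilon\colon T\to\Omega$. By Lemma \ref{LemPhi}, $\Phi$ preserves colimits, so each $\Phi^HT$ is a bialgebra over $\Z$. We call $T$ \emph{diagonalizable} if each $\Phi^HT$ is isomorphic, as a bialgebra, to a monoid ring. These objects form the category $\Diag(G)$.

\begin{thm}\label{ThmD}
The functor $\T\colon\Loc(G)\to\Tam(G)$ has a right adjoint, and induces an equivalence $\Loc(G)\simeq\Diag(G)$.
\end{thm}

\begin{proof}
The axioms of $\Loc(G)$ are identities between monoid homomorphisms, so its colimits are computed levelwise. The functors $\Phi$ and $\Z[-]$ preserve colimits. By Proposition \ref{PropLoc}, the map $\operatorname{colim}\T_{M_i}\to\T_{\operatorname{colim}M_i}$ is therefore an isomorphism on $\Phi$. It is an isomorphism by Lemma \ref{LemPerm}(3). Both categories are varieties of many-sorted algebras, so the adjoint functor theorem provides a right adjoint. In particular $\T_{M\times M}\cong\T_M\otimes\T_M$, and the diagonal makes $\T_M$ a diagonalizable bialgebra.

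Conversely, let $T$ be diagonalizable. Write $\Phi^HT=\Z[M(H)]$, where $M(H)$ is the monoid of group-like elements. Conjugations and geometric norms are bialgebra maps, so they make $M$ a covariant system, with maps $t$. The functors $T$, $T\otimes T$ and $\Omega$ have permutation type.

\begin{claim}\label{ClaimLift}
For each prime $p$, subgroup $P$ and element $a\in M(P)$, there is $x\in T(P)$ with $x_P=a$ and $x_L\in M(L)$ whenever $O^p(P)\le L\le P$. These marks $x_L$ are determined by $a$.
\end{claim}

Start with any $x$ of top mark $a$. Let $L$ be maximal in this interval with $x_L\notin M(L)$. The $p$-group $W=N_P(L)/L$ is nontrivial. Write $x_L=\sum_m c_mm$.

Let $\iota_1,\iota_2\colon T\to T\otimes T$ be the two inclusions. The elements $\Delta x-\iota_1(x)\iota_2(x)$ and $\epsilon(x)-1$ have zero marks strictly above $L$. By Lemma \ref{LemPerm}(2),
\[
\sum_mc_m(m,m)-\sum_{m,m'}c_mc_{m'}(m,m')\in\Tr_W\Z[M(L)\times M(L)],
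\]
and $\sum_mc_m\equiv1\pmod{|W|}$. Hence $p\nmid c_{m_0}$ for some $W$-fixed $m_0$.

An invariant element of a permutation lattice is a trace exactly when each coefficient is divisible by the order of the corresponding stabilizer. The coefficient at $(m_0,m)$ shows that $|W_m|$ divides $c_m$ for $m\neq m_0$. The coefficient at $(m_0,m_0)$ shows that $c_{m_0}\equiv1\pmod{|W|}$. So $x_L-m_0$ is a trace. Subtracting a transfer from $L$ makes $x_L=m_0$, and changes only marks at subconjugates of $L$. Descending through the interval proves existence.

Suppose two such elements differ, and let $L$ be maximal in the interval among the subgroups where they do. By Lemma \ref{LemPerm}(2), the difference of two distinct $W$-fixed basis elements would be a trace. This is impossible, and the claim is proved.

\smallskip
Call $x$ a \emph{lift} of $a$, and put $r^P_La=x_L$. Products, conjugates and restrictions along $p$-inclusions of lifts are lifts. So these maps are equivariant monoid homomorphisms, and they are transitive for fixed $p$.

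Let $x$ lift $a\in M(J)$, and let $L\le H$ be a $p$-inclusion with $J\le H$. By \eqref{EqMarks}, $\nm^H_Jx$ has mark $\la_L$ at $L$. So it is a lift of $t^H_Ja$, and $\la_L=r^H_Lt^H_Ja$. Thus $M\in\Loc(G)$.

Embed $T$ in $\Gh_{\Z[M]}$ by its marks, and let $(P,K)$ be a $p$-section. By induction, $T(P)$ is spanned by the elements $\tr^P_Lx$, where $L\le P$ and $x$ is a lift, for the prime $p$, of some $a\in M(L)$. The truncation of $\tr^P_Lx$ to the section is zero if $K\not\le L$, and is $\tr^{P/K}_{L/K}\ul a$ otherwise. Hence $T\subseteq\T_M$, and equality holds by Lemma \ref{LemPerm}(3). The two comultiplications agree on $\Phi$, so they are equal by Lemma \ref{LemPerm}(1). The same applies to the counits. This proves essential surjectivity.

For $T=\T_M$, the marks of a lift are given by the original restrictions. This follows from the congruences of prime index, as in Lemma \ref{LemMono}. A bialgebra morphism $\T_M\to\T_{M'}$ induces monoid homomorphisms $M(H)\to M'(H)$ that commute with conjugations and with $t$. They commute with $r$ because the morphism preserves lifts. They determine the morphism by Lemma \ref{LemPerm}(1). So $\T$ is fully faithful into $\Diag(G)$.
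\end{proof}

\begin{cor}\label{CorD}
Nakaoka's functor $\T\colon\SMack(G)\to\Diag(G)$ is fully faithful if and only if $G$ is nilpotent. It is an equivalence if and only if $|G|$ is a prime power.
\end{cor}

\begin{proof}
By Theorem \ref{ThmD}, we may consider the forgetful functor $\SMack(G)\to\Loc(G)$ instead. For a $p$-group it is an isomorphism. For a nilpotent group, every inclusion is a composite of $p$-inclusions for various $p$, so the functor is fully faithful.

Let $G$ be non-nilpotent, with a non-normal maximal subgroup $J$. Let $M$ be the Mackey functor with value $\Z$ at $G$ and $0$ elsewhere. Let $M'$ have value $\Z$ at $G$ and at the conjugates of $J$, and $0$ elsewhere, with all structure maps between these copies of $\Z$ equal to the identity. This is a Mackey functor because $N_G(J)=J$. Since $J\le G$ is not a $p$-inclusion for any $p$, the identity at $G$ defines a local morphism $M\to M'$. It does not commute with $r^G_J$, so the forgetful functor is not full.

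Finally, let $G$ be nilpotent with normal subgroups $A$ and $B$ of distinct prime indices $p$ and $q$. Start from the constant Mackey functor $\Z$, whose restrictions are identities, and add a free generator $v$ at $G$. Put $r^G_Kv=1$ for proper $p$-inclusions, and $r^G_Kv=0$ for proper inclusions belonging to other primes. This defines a local Mackey functor with
\[
r^A_{A\cap B}r^G_Av=1\neq0=r^B_{A\cap B}r^G_Bv.
\]
It is not isomorphic to one that comes from $\SMack(G)$.
\end{proof}

\end{document}
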